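\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppbar}{{\overline{\mathfrak{p}}}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bz}{\mathbf{z}_f}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\fX}{\mathfrak{X}}
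\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\BF}{\mathcal{BF}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}

\begin{document}

\title{The $\Lambda$-adic Gross--Zagier formula without main conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Castella's $\Lambda$-adic Gross--Zagier formula for Heegner points on Shimura curves over $\bQ$. Like earlier Iwasawa-theoretic proofs, it compares the Heegner class with a Beilinson--Flach class. It uses no main conjecture, and no information on the Galois lattice or the congruence ideal of the CM Hida family. Only a ratio of two periods of that family matters, and we find it by a calculation in weight two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix an elliptic curve $E/\bQ$ of square-free conductor $N$, with newform $f$, and an imaginary quadratic field $K$ whose discriminant $-D_K$ is coprime to $N$. Write $N=N^+N^-$, where $N^+$ collects the prime factors that split in $K$ and $N^-$ those that stay inert. We suppose that
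\begin{equation}\tag{Heeg}
\textrm{the number of prime factors of $N^-$ is even.}
\end{equation}
There is then a Shimura curve $X_{N^+,N^-}$ and a nonzero map $\Phi_E:{\rm Jac}(X_{N^+,N^-})\rightarrow E$.

Let $p\geqslant 5$ be a good ordinary prime for $E$, and let $\Gamma_K$ be the Galois group of the $\bZ_p^2$-extension of $K$. Complex conjugation splits $\Gamma_K$ into a plus part $\Gamma^\cyc$ and a minus part $\Gamma^\ac$, which we identify with the Galois groups of the cyclotomic and anticyclotomic $\bZ_p$-extensions. For a topological generator $\gamma^\cyc$ of $\Gamma^\cyc$, put
\[
\Lambda^\ac=\bZ_p[[\Gamma^\ac]],\qquad X=\gamma^\cyc-1,\qquad\Lambda=\bZ_p[[\Gamma_K]]=\Lambda^\ac[[X]].
\]
The $p$-adic $L$-function $L_p(f/K)\in\Lambda[1/p]$ of Hida and Perrin-Riou interpolates the values at $s=1$ of the twists of $L(f/K,s)$ by finite order characters of $\Gamma_K$. By (Heeg) the anticyclotomic twists have root number $-1$, so its expansion has no constant term:
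\[
L_p(f/K)=L_{p,1}^\cyc(f/K)\,X+\cdots,\qquad L_{p,1}^\cyc(f/K)\in\Lambda^\ac[1/p].
\]

Let $K_n$ be the $n$-th layer of the anticyclotomic tower. The Heegner points of $p$-power conductor form a class
\[
\bz\in S:=\bQ_p\otimes_{\bZ_p}\varprojlim_n\varprojlim_m\Sel_{p^m}(E/K_n),
\]
and the cyclotomic $p$-adic heights over the fields $K_n$ form a pairing $\langle\;,\;\rangle^\cyc:S\times S\rightarrow\Lambda^\ac[1/p]$. Both definitions are recalled in \S\ref{sec:GZ}.

\begin{ThmA}
Assume {\rm (Heeg)}, and that $p=\pp\ppbar$ splits in $K$. Then $L_{p,1}^\cyc(f/K)$ and $\langle\bz,\bz\rangle^\cyc$ generate the same ideal of $\Lambda^\ac[1/p]$.
\end{ThmA}

This is the main theorem of Castella \cite{Cas}. He assumes also that $N^-\neq 1$, that $E[p]$ ramifies at the primes dividing $N^-$, and that $G_K$ surjects onto ${\rm Aut}(T_pE)$. These hypotheses will not be needed.

Formulas of this kind were proved by Howard \cite{How} for $N^-=1$ and by Disegni \cite{Dis} for general Shimura curves, by comparing an analytic and a geometric kernel as in Perrin-Riou's work \cite{PR}. Castella, adapting the method of Agboola--Howard \cite{AH}, applies Rubin's height formula to a Beilinson--Flach class. He relates that class to $\bz$ through main conjectures. This requires the divisibilities of Howard and Wan, the vanishing of a $\mu$-invariant, the results of Hida--Tilouine on congruence ideals, and Rubin's main conjecture for $K$.

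The closest earlier work is that of B\"uy\"ukboduk--Neamti \cite{BN}, who carry out a plan of Bertolini--Darmon--Venerucci \cite[Rem.~1.3]{BDV}. They show by an Euler system argument that the two classes are proportional, and read off the ratio from the reciprocity laws at $\pp$. \emph{We take this outline from them.} They assume that $N^-=1$ and that $p$ does not divide the class number of $K$. On the other hand, they treat higher weights and non-ordinary forms, and their formula is more precise than an equality of ideals.

That outline leaves one hard step, the normalization of the Beilinson--Flach class. The class is built from a CM Hida family $\bg$ which is residually Eisenstein and not $p$-distinguished, so that its Galois lattice is not a priori free or induced. On this point \cite{BN} follows \cite{BDV} and the analysis of Burungale--Skinner--Tian--Wan \cite{BSTW}, which goes through Beilinson--Kato elements and auxiliary Rankin--Selberg classes.

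Our simplification is to leave the class unnormalized. We map the lattice of $\bg$ to an induced lattice by any nonzero map. Two unknown functions $\Omega_+$ and $\Omega_-$ then enter the two reciprocity laws, and only their ratio affects the result. In weight two, Shimura's theorem on CM factors of modular Jacobians shows that this ratio is a Petersson norm (Proposition~\ref{prop:period}). An elementary rigidity lemma then identifies it with a Katz $p$-adic $L$-function. The same lemma lets us ignore all periods, Gauss sums and root numbers.

Besides classical results, we quote four theorems: the reciprocity law of Kings--Loeffler--Zerbes for a general pair of Hida families, the $p$-adic Waldspurger formula, Kolyvagin's rank one theorem for a character of finite order, and the nonvanishing theorem of Cornut--Vatsal. None of them involves a $p$-adic height or a derivative of a $p$-adic $L$-function. We do not reprove the main conjectures in \cite{Cas}, or its Theorem~B.

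\section{$p$-adic $L$-functions}

View $\Qbar$ inside $\bC$, let $\tau$ be complex conjugation, and fix an isomorphism $\bC\simeq\bC_p$ inducing the prime $\pp$. Let $F\subset\bC_p$ be a finite extension of the completion of $\bQ_p^{\rm nr}$, which we enlarge finitely many times, and let $R$ be its ring of integers. Put
\[
\Lambda_R=R[[\Gamma_K]],\qquad\Lambda_R^\ac=R[[\Gamma^\ac]],\qquad\cQ={\rm Frac}(\Lambda_R^\ac).
\]
A nonzero element of $\cQ$ is a meromorphic function, with finitely many zeros and poles, on the open disc $\fX$ of characters $\Gamma^\ac\rightarrow\bC_p^\times$. For $a,b\in\cQ[[X]]$ we write $a\doteq b$ if $a=ub$ with $u\in\Lambda_R[1/p]^\times$. This relation is preserved on setting $X=0$. ``Almost all'' means all but finitely many.

\subsection{Characters and rigidity}

We identify algebraic Hecke characters of $K$ with $p$-adic Galois characters by means of arithmetic Frobenius elements. A character has \emph{weight} $(a,b)$ if it sends $(x)$ to $x^a\bar{x}^b$ whenever $x\equiv 1$ modulo the conductor. Thus the norm $\mathbf{N}$ is the cyclotomic character and has weight $(1,1)$.

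The inertia group $I_\ppbar\subset\Gamma_K$ maps isomorphically onto $\Gamma_K/\Gamma^\ac$, so $\Gamma_K=\Gamma^\ac\times I_\ppbar$. Let
\[
\bpsi:\Gamma_K\longrightarrow\Gamma^\ac\subset(\Lambda^\ac)^\times
\]
be the projection with kernel $I_\ppbar$. We regard $\chi\in\fX$ as a character of $\Gamma_K$ trivial on $\Gamma^\cyc$, and put $\psi_\chi=\chi\circ\bpsi$. Then $\psi_\chi/\psi_\chi^\tau=\chi^2$. We use three infinite subsets of $\fX$.
\begin{itemize}
\item $\fX_1$ consists of the characters of finite order and conductor $p^m$ with $m\geqslant 2$.
\item $\fX_2$ consists of the $\chi$ for which $\psi_\chi$ has weight $(1,0)$ and conductor $\pp^r$ with $r\geqslant 2$. Up to a finite set, it is the translate of $\fX_1$ by one character, which we may assume to be $F$-valued.
\item $\fX_3=\{\chi_*^i:i\geqslant 1\}$, where $\chi_*\in\fX$ is a fixed character of trivial conductor and weight $(\ell_*,-\ell_*)$, with $\ell_*$ a positive multiple of $p-1$. For $\chi=\chi_*^i$ we put $\ell=i\ell_*$, so that $\psi_\chi=\chi\mathbf{N}^\ell$.
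\end{itemize}
Let $g_\chi$ be the theta series of $\psi_\chi$. It is a newform of weight $k=2$ and level $D_Kp^r$ for $\chi\in\fX_2$, and of weight $k=2\ell+1$ and level $D_K$ for $\chi\in\fX_3$.

\begin{defn}
A \emph{radical} is an element of $\overline{F}^\times$ having a positive power in $F^\times$. For functions $a,b$ on a subset of $\fX_1$ or of $\fX_2$, we write $a\equiv b$ if there is a constant $C\in\bC_p^\times$ such that $a(\chi)$ is a radical times $Cb(\chi)$ for almost all $\chi$. For functions on $\fX_3$, we write $a\approx b$ if there are $A,B\in\bC_p^\times$ with $a(\chi_*^i)=AB^i\,b(\chi_*^i)$ for almost all $i$.
\end{defn}

The radicals form a group. It contains $\bQ^\times$, the roots of unity, and the values of $\chi$ and $\psi_\chi$ for $\chi\in\fX_1\cup\fX_2$. It contains the Gauss sums of conductor $p^r$ with $r\geqslant 2$, since each is $p^{r/2}$ times a root of unity \cite[\S1.6]{BEW}. Hence it contains the local $\varepsilon$-factors of the Hecke characters $\psi_\chi$ and $\chi^2$, and the Atkin--Lehner pseudo-eigenvalue of $g_\chi$, for $\chi\in\fX_2$.

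\begin{lem}[Rigidity]\label{lem:rigid}
Let $u$ be a nonzero meromorphic function on $\fX$. Suppose that either
\begin{itemize}
\item[(a)] $u$ is a rigid analytic function times an element of $\cQ$, and $u\approx 1$ on $\fX_3$; or
\item[(b)] $u\in\cQ$, and $u\equiv 1$ on an infinite subset of $\fX_1$ or of $\fX_2$.
\end{itemize}
Then $u$ is a nonzero constant times an element of $\Gamma^\ac$. In particular, $u\doteq 1$ in case {\rm (b)}.
\end{lem}

The proof is in the Appendix. Part (b) is a variant of a lemma of Hida \cite[Lem.~5.1]{Hi11} on power series taking roots of unity to roots of unity.

\subsection{Hida's $p$-adic Rankin $L$-series}

The series
\[
\bg=\sum_{(\mathfrak{a},\pp)=1}\bpsi(\mathfrak{a})\,q^{\mathbf{N}\mathfrak{a}}\in\Lambda^\ac[[q]]
\]
is a new cuspidal branch of a Hida family of tame level $D_K$. At $\chi\in\fX_2\cup\fX_3$ it specializes to $g_\chi$ or to its ordinary $p$-stabilization. Let $\Psi:G_K\rightarrow\Lambda^\times$ be the tautological character. The character $\mathbf{j}:=\Psi\bpsi^\tau$ is trivial on $\Gamma^\ac$, and it identifies the Galois group of the cyclotomic $\bZ_p$-extension of $\bQ$ with $I_\pp$. Since $\Lambda=\Lambda^\ac[[I_\pp]]$, we may take $\mathbf{j}$ as the cyclotomic variable.

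Hida's construction (\cite{Hi88}, \cite[Thm.~7.7.2]{KLZ}) gives two Rankin $p$-adic $L$-functions, according as $f$ or $\bg$ is the dominant factor:
\[
L_p(f/K)=L_p(f,\bg,1+\mathbf{j}),\qquad L^{(2)}=L_p(\bg,f,1+\mathbf{j})\in\Lambda_R\otimes_{\Lambda_R^\ac}\cQ\subset\cQ[[X]].
\]
The first is the function of the Introduction; see \cite[\S6.1]{LLZ}. Other conventions change it by a unit or by inversion on $\Gamma_K$. Neither change affects Theorem~A, since the symmetry of the height makes $\langle\bz,\bz\rangle^\cyc$ invariant under inversion.

Let $L_0^{(2)}\in\cQ$ be the value of $L^{(2)}$ at $X=0$. Write $\Vert g\Vert^2$ for the Petersson norm on $\Gamma_0(M)$ of a newform $g$ of level $M$. For $\chi\in\fX_3$ put
\begin{align*}
e(\chi)&=(1-\chi^2(\pp))(1-p^{-1}\chi^2(\pp)),\\
L^*(\chi)&=\bigl(1-p^{-1}a_p(f)\chi(\pp)+p^{-1}\chi^2(\pp)\bigr)^2\,\Gamma(\ell)\Gamma(\ell+1)\,L(f/K,\chi,1).
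\end{align*}

\begin{thm}[Hida]\label{thm:hida}
On $\fX_3$ we have $e(\chi)\Vert g_\chi\Vert^2L_0^{(2)}(\chi)\approx L^*(\chi)$.
\end{thm}

\begin{proof}
At $\chi$ the character $\mathbf{j}$ becomes $\mathbf{N}^\ell$. So this is the interpolation formula \cite[Thm.~2.7.4]{KLZ} for $(g_\chi,f)$ at $s=\ell+1$. The Hecke roots of $g_\chi$ at $p$ are $p^\ell\chi(\pp)^{\mp1}$, and no Euler factor is missing because $(N,D_K)=1$.
\end{proof}

\subsection{Anticyclotomic $p$-adic $L$-functions}

\begin{thm}[Katz]\label{thm:katz}
There is $\sK\in\Lambda_R^\ac$ such that $\sK(\chi)\equiv\Vert g_\chi\Vert^2$ on $\fX_2$ and $\sK(\chi)\approx e(\chi)\Vert g_\chi\Vert^2$ on $\fX_3$.
\end{thm}

\begin{proof}
Let $\sK(\chi)$ be the integral of $\chi^2\mathbf{N}$ against the Katz measure of tame conductor $1$. For $\chi\in\fX_2\cup\fX_3$ this character has weight $(k,2-k)$, and the interpolation formula \cite[Thm.~II.4.14]{dS} reads
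\[
\sK(\chi)\equiv L(\chi^2,1)\ \textrm{ on }\fX_2,\qquad\sK(\chi)\approx e(\chi)\Gamma(k)L(\chi^2,1)\ \textrm{ on }\fX_3.
\]
Let $M$ be the level of $g_\chi$. The series $\sum_n|a_n(g_\chi)|^2n^{1-k-s}$ equals $\zeta_K(s)L(\chi^2,s)/\zeta(2s)$, up to Euler factors at the primes dividing $M$. Their values at $s=1$ are nonzero rational numbers depending only on $M$. By Rankin's formula, the residue of the series at $s=1$ is $(4\pi)^k\Vert g_\chi\Vert^2/\Gamma(k)$ divided by the covolume of $\Gamma_0(M)$. Hence
\[
\Vert g_\chi\Vert^2=c_M\sqrt{D_K}\,(4\pi)^{-k}\,\Gamma(k)L(\chi^2,1)
\]
with $c_M\in\bQ^\times$ depending only on $M$.
\end{proof}

Let $K[p^m]$ be the ring class field of conductor $p^m$. Choose Heegner points $h_m\in X_{N^+,N^-}(K[p^m])$ of conductor $p^m$ such that $h_{m-1}$ is the unique point of conductor $p^{m-1}$ in the divisor $T_ph_m$ (see \cite[\S2]{BD}). Fix a prime $q\nmid Np$ and set
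\[
P_m=\frac{\Phi_E((q+1-T_q)h_m)}{q+1-a_q(f)}\in E(K[p^m])\otimes\bQ.
\]
There are a sign and an element $\sigma_0\in G_K$ such that
\begin{equation}\label{eq:tau}
\tau P_m=\pm\sigma_0P_m\quad\textrm{for all $m$.}
\end{equation}
Indeed, $G_K$ and the Atkin--Lehner involutions together act transitively on the Heegner points of given conductor \cite[\S2]{BD}, so $\tau h_m=w\sigma h_m$ for some pair $(w,\sigma)$. By the uniqueness of $h_{m-1}$, a pair that works for $m$ works for $m-1$. By compactness one pair works for all $m$, and $w$ acts on $E$ by a sign.

For $\chi\in\fX_1$ of conductor $p^m$, put
\[
P_\chi=\sum_{\sigma\in{\rm Gal}(K[p^m]/K)}\chi^{-1}(\sigma)\,\sigma P_m\in E(\Qbar)\otimes\Qbar.
\]
Let $\log$ be the logarithm of $E(\Qbar_p)$ attached to a N\'eron differential, extended linearly.

\begin{thm}[$p$-adic Waldspurger formula]\label{thm:LZZ}
There is a rigid analytic function $\sL$ on $\fX$ such that $\sL(\chi)\approx L^*(\chi)$ on $\fX_3$ and $\sL(\chi)\equiv(\log P_\chi)^2$ on $\fX_1$.
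\end{thm}

\begin{proof}
The formula originates with Bertolini--Darmon--Prasanna \cite{BDP}. We use the version of Liu--Zhang--Zhang \cite[Thms.~3.2.10 and 3.3.2]{LZZ} over $\bQ$, which puts no condition on $D_K$. The two Heegner cycles in their formula come from complex conjugate CM points, so by \eqref{eq:tau} both are radical multiples of $P_\chi$. The formula also contains an $\varepsilon$-factor at $p$, which is a radical, and a product of normalized local toric integrals. Since $h_m$ and $\chi$ have the same conductor, these are the integrals of Gross--Prasad test vectors. By \cite[Prop.~3.12]{CST}, their product is a fixed nonzero constant times a nonzero rational number and a root of unity.
\end{proof}

\begin{lem}\label{lem:CV}
We have $\log P_\chi\neq 0$ for infinitely many $\chi\in\fX_1$.
\end{lem}

\begin{proof}
For every large $m$, Cornut--Vatsal \cite[Thm.~1.10]{CV} show that $P_\chi\neq 0$ for some $\chi\in\fX_1$ of conductor $p^m$. The $P_\chi$ lie in distinct eigenspaces, so their sum over all $\chi\in\fX_1$ of this conductor is nonzero. The sum lies in $E(\Qbar)\otimes\bQ$, where $\log$ is injective. So one of its terms has nonzero logarithm.
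\end{proof}

The following factorization is well known (cf.\ \cite[\S1.2]{Cas}).

\begin{prop}\label{prop:factor}
After multiplying $\sL$ by a nonzero constant, we have $\sL\in\cQ^\times$ and $\sL\doteq\sK L_0^{(2)}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:CV}, $\sL\neq 0$. As $\fX_3$ lies in a closed subdisc of $\fX$, the function $\sL$ is nonzero at almost all of its points. Theorems~\ref{thm:hida}, \ref{thm:katz} and \ref{thm:LZZ} give $\sL\approx\sK L_0^{(2)}$ on $\fX_3$. Apply Lemma~\ref{lem:rigid}(a) to the quotient.
\end{proof}

\section{Iwasawa theory}

Let $V=T_pE\otimes\bQ_p$, with its ordinary filtration $0\rightarrow\sF^+V\rightarrow V\rightarrow\sF^-V\rightarrow 0$ at $p$. The quotient $\sF^-V$ is unramified, and Frobenius acts on it by the unit root $\alpha$ of $x^2-a_p(f)x+p$. Put
\[
\bV=V\otimes_{\bZ_p}\Lambda(\Psi^{-1}),\qquad\bV^\ac=\bV/X\bV,
\]
and define $\sF^\pm\bV$ and $\sF^\pm\bV^\ac$ in the same way. Global cohomology is always unramified outside $ND_Kp$. We write $\iota$ for the involution of $\Lambda^\ac$ that inverts $\Gamma^\ac$.

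\subsection{Selmer groups}

By Shapiro's lemma, a global or local class $y$ with coefficients in $\bV^\ac$ or $\sF^\pm\bV^\ac$ is a norm-compatible sequence $(y_n)$ of classes over the fields $K_n$, with bounded denominators. For $\chi$ of order $p^n$ we put $y_\chi=\sum_{\sigma\in{\rm Gal}(K_n/K)}\chi^{-1}(\sigma)\sigma y_n$. Compatible Galois-invariant pairings $(\;,\;)_n$ over the $K_n$ give a $\Lambda^\ac[1/p]$-valued pairing
\begin{equation}\label{eq:pairing}
(x,y)=\varprojlim_n\sum_{\sigma\in{\rm Gal}(K_n/K)}(x_n,\sigma y_n)_n\,\sigma,
\end{equation}
which is linear in $x$ and $\iota$-linear in $y$. Its value at a character $\chi$ of order $p^n$ is $(x_\chi,y_n)_n$.

\begin{lem}\label{lem:local}
Let $v\in\{\pp,\ppbar\}$.
\begin{enumerate}
\item The module $H^1(K_v,\sF^\pm\bV)$ is free of rank one at every maximal ideal of $\Lambda[1/p]$ containing $X$. Its quotient by $X$ is $H^1(K_v,\sF^\pm\bV^\ac)$, which is free of rank one over $\Lambda^\ac[1/p]$.
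\item The Tate pairing $(\;,\;)_v:H^1(K_v,\sF^-\bV^\ac)\times H^1(K_v,\sF^+\bV^\ac)\rightarrow\Lambda^\ac[1/p]$ is perfect.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry take $v=\pp$. Write $\pp^h=(\varpi)$ with $h\geqslant1$, and let $x=\varpi/\bar\varpi\in K_\pp^\times$. In $\Gamma^\ac$ we have ${\rm rec}_\pp(x)={\rm rec}_\pp(\varpi)\,{\rm rec}_\ppbar(\varpi)=1$ by global reciprocity. On $\sF^-V$ and $\sF^+V$ the element ${\rm rec}_\pp(x)$ acts by $\alpha^h$ and $(p/\alpha)^h/x$. Both numbers have complex absolute value $p^{h/2}\neq 1$. Therefore $H^0(K_\pp,\sF^\pm V\otimes\chi)=0$ for every $\Qbar_p$-valued $\chi\in\fX$. By local duality and the Euler characteristic formula, $H^2$ vanishes too and $H^1$ is a line.

The complex $\mathbf{R}\Gamma(K_\pp,\sF^\pm\bV)$ is perfect and commutes with base change. At a maximal ideal containing $X$, it is therefore a free module of rank one placed in degree one. This gives (1), as $\Lambda^\ac[1/p]$ is a principal ideal domain. The pairing in (2) is perfect because it is perfect modulo every maximal ideal.
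\end{proof}

Let $\loc_v^-$ denote restriction to $v\mid p$ followed by projection to $\sF^-$. Since the reduction is good and ordinary, $\Sel(K_n,V):=\bQ_p\otimes\varprojlim_m\Sel_{p^m}(E/K_n)$ is the subspace of $H^1(K_n,V)$ killed by $\loc_w^-$ for all $w\mid p$. By Lemma~\ref{lem:local}(1), an element of $H^1(K_v,\sF^-\bV^\ac)$ that vanishes at every layer is zero. Hence
\[
S=\{y\in H^1(K,\bV^\ac):\loc_\pp^-(y)=\loc_\ppbar^-(y)=0\}.
\]
As $\sF^-\bV$ and $\sF^-\bV^\ac$ have no local invariants, a class killed by $\loc_v^-$ restricts to a well-defined class with coefficients in $\sF^+$.

\subsection{Beilinson--Flach classes and explicit reciprocity laws}

Let $\mathbf{M}$ be the Galois module $M(\bg)^*$ of \cite[Def.~7.2.5]{KLZ}, with scalars extended to $\Lambda^\ac$. It is finitely generated of generic rank two. Let
\[
\mathbf{M}_0={\rm Ind}_K^\bQ\,\bpsi^\tau=\Lambda^\ac e_-\oplus\Lambda^\ac e_+,\qquad e_+=\tau e_-,
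\]
where $G_K$ acts on $e_-$ by $\bpsi^\tau$ and on $e_+$ by $\bpsi$. Over ${\rm Frac}(\Lambda^\ac)$ the two modules have the same trace and $\mathbf{M}_0$ is absolutely irreducible, so they are isomorphic. Clearing denominators, we get a $G_\bQ$-equivariant map
\[
\phi:\mathbf{M}\longrightarrow\mathbf{M}_0
\]
with torsion kernel and cokernel. Any such map will do.

Identify $G_{\bQ_p}$ with $G_{K_\pp}$. Inertia acts trivially on $e_-$ and nontrivially on $e_+$. The quotient $\sF^-\mathbf{M}$ is unramified of generic rank one, so $\phi$ maps $\sF^+\mathbf{M}$ into $\Lambda^\ac e_+$.

For an unramified module $U$, the module $\mathbf{D}(U)=(U\hat\otimes\hat{\bZ}_p^{\rm nr})^{G_{\bQ_p}}$ satisfies $\mathbf{D}(U)\hat\otimes R=U\hat\otimes R$. In \cite[Prop.~10.1.1]{KLZ}, Ohta's Eichler--Shimura isomorphism \cite{Oh} is used to define a functional $\omega_\bg$ on $\mathbf{D}$ of the unramified twist of $\sF^+\mathbf{M}$, and a functional $\eta_\bg$ on $\mathbf{D}(\sF^-\mathbf{M})$. Through $\phi$ they become $\cQ$-linear functionals on $\cQ e_+$ and $\cQ e_-$. Put
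\[
\Omega_+=\omega_\bg(e_+)\in\cQ,\qquad\Omega_-=\eta_\bg(e_-)\in\cQ.
\]

Since $\Psi^{-1}=\bpsi^\tau\mathbf{j}^{-1}$, we have
\begin{equation}\label{eq:ind}
{\rm Ind}_K^\bQ\bV=V\otimes\mathbf{M}_0\otimes_{\Lambda^\ac}\Lambda(\mathbf{j}^{-1}).
\end{equation}
On $G_{\bQ_p}$, the summand spanned by $e_-$ corresponds to the place $\pp$, and the summand spanned by $e_+$ to $\ppbar$. Each of $\sF^+V\otimes\Lambda(\mathbf{j}^{-1})e_-$ and $\sF^-V\otimes\Lambda(\mathbf{j}^{-1})e_+$ is, after a shift of the cyclotomic variable, the cyclotomic deformation of an unramified module $U$. This $U$ is free of rank one and has no invariants. Using $e_\mp$ and a basis of $\sF^\pm V$ to trivialize $\mathbf{D}(U)\hat\otimes R$, we obtain the Coleman--Perrin-Riou maps
\[
\Col^+:H^1(K_\pp,\sF^+\bV)\longrightarrow\Lambda_R[1/p],\qquad
\Col^-:H^1(K_\ppbar,\sF^-\bV)\longrightarrow\Lambda_R[1/p].
\]
They have the following standard properties (\cite[Thms.~8.2.3 and 8.2.8]{KLZ}, \cite[Thm.~4.15]{LZ}).
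\begin{itemize}
\item[(C1)] Each is a unit of $\Lambda_R$ times a $\Lambda$-linear injection into $\Lambda[1/p]$ with pseudo-null cokernel.
\item[(C2)] For $\chi\in\fX_1$ we have $\Col^+(y)(\chi)=r_\chi\log(y_\chi)$, where $r_\chi$ is a radical independent of $y$. (Up to a constant, $r_\chi$ is made of a Gauss sum and powers of $p$ and of a Frobenius eigenvalue.)
\end{itemize}
Over a regular local ring, a map between free modules of rank one with pseudo-null cokernel is an isomorphism. So Lemma~\ref{lem:local}(1) and (C1) give:
\begin{itemize}
\item[(C3)] Modulo $X$, the map $\Col^\pm$ sends a basis of $H^1(K_v,\sF^\pm\bV^\ac)$ to a unit of $\Lambda_R^\ac[1/p]$.
\end{itemize}

\begin{thm}[Kings--Loeffler--Zerbes]\label{thm:KLZ}
There are a class $\BF\in H^1(K,\bV)$ and an element $\delta\in\Lambda$, not divisible by $X$, such that $\loc_\pp^-(\BF)=0$ and
\[
\Omega_+\cdot\Col^-(\loc_\ppbar^-\BF)\doteq\delta\cdot L_p(f/K),\qquad
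\Omega_-\cdot\Col^+(\loc_\pp\BF)\doteq\delta\cdot L^{(2)}.
\]
\end{thm}

\begin{proof}
Let $\mathbf{f}$ be the Hida family through $f$, and let $c>1$ be prime to $6ND_Kp$. Specialize the class ${}_c\BF_1^{\mathbf{f},\bg}$ of \cite[Def.~8.1.1]{KLZ} at $f$ and push it forward by $\phi$. By \eqref{eq:ind} and Shapiro's lemma, this gives a class $\BF\in H^1(K,\bV)$. By \cite[Prop.~8.1.7]{KLZ} its component in $\sF^-V\otimes e_-$ vanishes, that is, $\loc_\pp^-(\BF)=0$.

The reciprocity law \cite[Thm.~10.2.2]{KLZ} says that the big logarithm of ${}_c\BF_1^{\mathbf{f},\bg}$, paired with $\eta_{\mathbf{f}}\otimes\omega_\bg$, equals $L_p(\mathbf{f},\bg,1+\mathbf{j})$ times a unit and a smoothing factor. With the two families exchanged, it says the same of $\omega_{\mathbf{f}}\otimes\eta_\bg$ and $L_p(\bg,\mathbf{f},1+\mathbf{j})$. The smoothing factor $\delta$ is the same in both cases, and its value at the trivial character is $c^2\pm c\neq 0$. The big logarithm is functorial in the module, so it commutes with $\phi$. Finally, $\eta_{\mathbf{f}}$ and $\omega_{\mathbf{f}}$ specialize at $f$ to nonzero functionals, and so contribute nonzero constants.
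\end{proof}

\subsection{The periods of the CM family}

Let $\chi\in\fX_2$ and $g=g_\chi$. Let $g^*$ be the form with complex conjugate coefficients, and let $Y=X_1(D_Kp^r)$. Let $\omega_g=2\pi i\,g(z)dz\in H^1_\dR(Y/\Qbar)$, and let $\eta_g$ be a class in the $g$-eigenspace whose de Rham cup product with $\omega_{g^*}$ is $1$.

For almost all $\chi$, the map $\phi$ specializes to an isomorphism. Then $e_+,e_-$ is a basis of the specialization of $\mathbf{M}$, which is dual to the $g$-eigenspace in the \'etale $H^1$ of $Y$. The comparison isomorphism pairs this basis with de Rham classes; we denote the pairing by $[\;,\;]$. Its values lie in $B_\dR$, which contains $\overline{F}$ and the period $t$ of $\bQ_p(1)$. The interpolation property of $\omega_\bg$ and $\eta_\bg$ in \cite[Prop.~10.1.1]{KLZ} says that
\begin{equation}\label{eq:ohta}
\Omega_+(\chi)=t^{-1}[e_+,\omega_g],\qquad\Omega_-(\chi)=[e_-,\eta_g],\qquad\textrm{up to radicals.}
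\end{equation}
The factors suppressed here are Gauss sums of the nebentypus, Atkin--Lehner pseudo-eigenvalues, and powers of $p$ and of $a_p(g)=\psi_\chi(\ppbar)$.

\begin{prop}\label{prop:period}
Both $\Omega_+$ and $\Omega_-$ are nonzero, and $\Omega_+/\Omega_-\doteq\sK$.
\end{prop}

The proof uses the simplest case of a familiar principle: relations between CM periods hold in $\bC$ and in $B_\dR$ at the same time (cf.\ \cite{Bl}).

\begin{proof}
Fix an elliptic curve $A/\Qbar$ with CM by $\mathcal{O}_K$ and a nonzero differential $\omega_A$ on it. Let $v_A\in H^1(A(\bC),\Qbar)$ span the line on which $\mathcal{O}_K$ acts as it does on $\omega_A$. Under the complex and the $p$-adic comparison isomorphisms,
\[
\omega_A=\Omega_\infty v_A\quad\textrm{and}\quad\omega_A=\Omega_\dR v_A
\]
for constants $\Omega_\infty\in\bC^\times$ and $\Omega_\dR\in B_\dR^\times$.

Let $\chi$ and $g$ be as above. By Shimura's theorem \cite[Thm.~1]{Sh}, the abelian variety attached to $g$ is isogenous over $\Qbar$ to a power of $A$. Hence $\omega_g=\sum_ic_i\varphi_i^*\omega_A$, with $c_i\in\Qbar$ and morphisms $\varphi_i:Y\rightarrow A$ over $\Qbar$. Put $v=\sum_ic_i\varphi_i^*v_A\in H^1(Y(\bC),\Qbar)$, and define $v^*$ in the same way from $g^*$. Both comparison isomorphisms are functorial, so
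\[
(\omega_g,\omega_{g^*})=\Omega_\infty(v,v^*)\ \textrm{ over }\bC,\qquad
(\omega_g,\omega_{g^*})=\Omega_\dR(v,v^*)\ \textrm{ over }B_\dR.
\]

\emph{The complex calculation.} The element $\tau$ acts $\Qbar$-linearly on $H^1(Y(\bC),\Qbar)$ through $z\mapsto-\bar{z}$, and this map pulls $\omega_g$ back to $\overline{\omega_{g^*}}$. For the Betti cup product we therefore have $v\cup v^*=0$ and
\begin{equation}\label{eq:cup}
\tau v\cup v^*=\Omega_\infty^{-2}\int_{Y(\bC)}\overline{\omega_{g^*}}\wedge\omega_{g^*}\equiv\Vert g\Vert^2.
\end{equation}
In particular $v,\tau v$ is a basis of the $g$-eigenspace.

\emph{The $p$-adic calculation.} Since $e_-$ is unramified, the period $[e_-,\omega_g]\in{\rm Fil}^1B_\dR$ is fixed by an open subgroup of inertia. It is zero by Tate's theorem. Thus $[e_-,v]=0$, and so
\[
d:=[e_+,v]=[e_-,\tau v]\neq 0.
\]
Write $\eta_g=xv+y\,\tau v$ with $x,y\in B_\dR$. The Betti cup product is $t$ times the de Rham one, so pairing with $\omega_{g^*}$ gives $t=y\,\Omega_\dR\,(\tau v\cup v^*)$. By \eqref{eq:ohta}, up to radicals,
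\[
\Omega_+(\chi)=\frac{\Omega_\dR}{t}\,d,\qquad\Omega_-(\chi)=y\,d=\frac{t}{\Omega_\dR}\cdot\frac{d}{\tau v\cup v^*}.
\]
Both are nonzero, and their ratio is $(\Omega_\dR/t)^2(\tau v\cup v^*)$. The first factor therefore lies in $\overline{F}^\times$, and it does not depend on $\chi$. By \eqref{eq:cup} and Theorem~\ref{thm:katz},
\[
(\Omega_+/\Omega_-)(\chi)\equiv\Vert g_\chi\Vert^2\equiv\sK(\chi)\quad\textrm{on }\fX_2.
\]
Now apply Lemma~\ref{lem:rigid}(b).
\end{proof}

\section{$\Lambda$-adic Gross--Zagier formula}\label{sec:GZ}

For $y\in S$ we put $\lambda(y)=\Col^+(\loc_\pp y)\in\Lambda_R^\ac[1/p]$.

\subsection{The Heegner class}

The $n$-th component of $\bz\in S$ is the Kummer image of
\[
\alpha^{-m}\,{\rm Tr}_{K[p^m]/K_n}(P_m-\alpha^{-1}P_{m-1}),
\]
for any $m\geqslant 1$ with $K_n\subset K[p^m]$. For $\chi\in\fX_1$ of conductor $p^m$, the point $P_{m-1}$ has no $\chi$-component, so
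\begin{equation}\label{eq:zchi}
(\bz)_\chi=\alpha^{-m}P_\chi.
\end{equation}

The next statement is a form of the reciprocity law of Castella--Hsieh \cite{CH}, extended to Shimura curves in \cite{BCK} for odd $D_K\neq 3$. Rigidity gives it at once for every $D_K$.

\begin{prop}\label{prop:heegner}
We have $\lambda(\bz)^2\doteq\sL$. In particular $\lambda(\bz)\neq 0$.
\end{prop}

\begin{proof}
By (C2), \eqref{eq:zchi} and Theorem~\ref{thm:LZZ}, we have $\lambda(\bz)(\chi)^2\equiv(\log P_\chi)^2\equiv\sL(\chi)$ on $\fX_1$. These values are nonzero infinitely often by Lemma~\ref{lem:CV}, and $\sL\in\cQ^\times$ by Proposition~\ref{prop:factor}. Apply Lemma~\ref{lem:rigid}(b).
\end{proof}

\subsection{Rubin's height formula}

We recall Nekov\'a\v{r}'s description of the height \cite[\S11.1]{Nek06}, which agrees with the classical one \cite[\S11.3]{Nek06}. Let $V_\varepsilon=V\otimes\bZ_p[[\Gamma^\cyc]]/(X^2)$ be the first order cyclotomic deformation of $V$. For $W=V$ or $V_\varepsilon$, put
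\[
\widetilde{C}(W)={\rm Cone}\Bigl(C(K_n,W)\longrightarrow\bigoplus_{w\mid p}C(K_{n,w},\sF^-W)\Bigr)[-1],
\]
where $C$ denotes continuous cochains. No condition is needed at the places $w\nmid p$, since $C(K_{n,w},V)$ is acyclic for finite $w\nmid p$. We have $\widetilde{H}^1(V)=\Sel(K_n,V)$. The sequence $0\rightarrow V\xrightarrow{X}V_\varepsilon\rightarrow V\rightarrow 0$ gives a connecting map $\beta:\widetilde{H}^1(V)\rightarrow\widetilde{H}^2(V)$, and up to a fixed sign the height is
\[
\langle x,y\rangle_n=\beta(x)\cup y,
\]
with $\cup$ the global duality pairing. For the natural map $\partial:\bigoplus_{w\mid p}H^1(K_{n,w},\sF^-V)\rightarrow\widetilde{H}^2(V)$, the number $\partial(b)\cup y$ is, up to a fixed sign, the sum of the local Tate pairings of $b_w$ with $\loc_w(y)$. The pairing $\langle\;,\;\rangle^\cyc$ is obtained from the $\langle\;,\;\rangle_n$ by \eqref{eq:pairing}.

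Let $\kappa\in H^1(K,\bV^\ac)$ and $\delta_0\neq 0$ be the reductions of $\BF$ and $\delta$ modulo $X$. Since $X$ divides $L_p(f/K)$ and $\Omega_+\in\cQ^\times$, Theorem~\ref{thm:KLZ} and (C3) show that $\loc_\ppbar^-(\kappa)=0$. Thus $\kappa\in S$, and by Lemma~\ref{lem:local}(1) we may write
\[
\loc_\ppbar^-(\BF)=X\tilde{b},\qquad\tilde{b}\in H^1(K_\ppbar,\sF^-\bV).
\]
Let $b$ be the reduction of $\tilde{b}$ modulo $X$. Taking the coefficient of $X$ in the first formula of Theorem~\ref{thm:KLZ} and the constant term in the second, we get
\begin{equation}\label{eq:ERL}
\Omega_+\Col^-(b)\doteq\delta_0\,L_{p,1}^\cyc(f/K),\qquad\Omega_-\lambda(\kappa)\doteq\delta_0\,L_0^{(2)}.
\end{equation}

\begin{prop}\label{prop:rubin}
We have $\langle\kappa,\bz\rangle^\cyc\doteq\Col^-(b)\,\lambda(\bz)$.
\end{prop}

\begin{proof}
The first step is Rubin's formula \cite{Ru}, proved as in \cite[\S11.3]{Nek06}. Let $\xi$ be a cocycle representing the image of $\BF$ in $H^1(K_n,V_\varepsilon)$. For $w\mid p$ we have $\loc_w^-(\xi)=Xb_w+dm_w$ with $m_w\in\sF^-V_\varepsilon$. Here $b_w=0$ for $w\mid\pp$, and the cocycles $b_w$ for $w\mid\ppbar$ represent $b_n$. With the appropriate sign, $(\xi,\pm(m_w)_w)$ is a cochain of $\widetilde{C}(V_\varepsilon)$ whose differential is $(0,\pm(Xb_w)_w)$. Modulo $X$ it is a cocycle representing $\kappa_n$. Hence $\beta(\kappa_n)=\pm\partial(b_n)$, with a sign independent of $n$, and
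\[
\langle\kappa,\bz\rangle^\cyc=\pm(b,\loc_\ppbar\bz)_\ppbar.
\]

Let $y_0$ be a basis of $H^1(K_\pp,\sF^+\bV^\ac)$ and write $\loc_\pp\bz=ay_0$, so that $a\doteq\lambda(\bz)$ by (C3). Complex conjugation acts $\iota$-linearly on Iwasawa cohomology and exchanges $\pp$ and $\ppbar$. So $\tau y_0$ is a basis of $H^1(K_\ppbar,\sF^+\bV^\ac)$, and $\loc_\ppbar(\tau\bz)=a^\iota\,\tau y_0$. By \eqref{eq:tau}, $\tau\bz=\pm\sigma_0\bz$. Therefore
\[
(b,\loc_\ppbar\bz)_\ppbar\doteq a\,(b,\tau y_0)_\ppbar\doteq\lambda(\bz)\,\Col^-(b),
\]
where the last step uses Lemma~\ref{lem:local}(2) and (C3).
\end{proof}

\subsection{Proof of the main result}

\begin{prop}\label{prop:koly}
We have $\lambda(\bz)\,\langle\kappa,\bz\rangle^\cyc=\lambda(\kappa)\,\langle\bz,\bz\rangle^\cyc$.
\end{prop}

\begin{proof}
Let $\chi\in\fX_1$ have order $p^n$, and suppose that $P_\chi\neq 0$. The curve $E$ has no complex multiplication, because $N$ is square-free. Kolyvagin's theorem, in the form proved by Nekov\'a\v{r} \cite[Thm.~3.2]{Nek07}, then says that the $\chi$-eigenspace of $\Sel(K_n,V)\otimes\Qbar_p$ is the line spanned by $P_\chi$. So $\kappa_\chi$ is a multiple of $(\bz)_\chi$. For $y\in S$, the values at $\chi$ of $\lambda(y)$ and of $\langle y,\bz\rangle^\cyc$ are linear functions of $y_\chi$, by (C2) and \eqref{eq:pairing}. Hence the two sides agree at $\chi$. There are infinitely many such $\chi$ by Lemma~\ref{lem:CV}, so the two sides are equal.
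\end{proof}

\begin{proof}[Proof of Theorem~A]
Propositions~\ref{prop:rubin} and \ref{prop:koly} give
\[
\lambda(\bz)^2\,\Col^-(b)\doteq\lambda(\kappa)\,\langle\bz,\bz\rangle^\cyc.
\]
Substituting \eqref{eq:ERL} and cancelling $\delta_0$, we obtain
\[
\lambda(\bz)^2\,L_{p,1}^\cyc(f/K)\doteq\frac{\Omega_+}{\Omega_-}\,L_0^{(2)}\,\langle\bz,\bz\rangle^\cyc.
\]
By Propositions~\ref{prop:period}, \ref{prop:factor} and \ref{prop:heegner},
\[
\frac{\Omega_+}{\Omega_-}\,L_0^{(2)}\doteq\sK L_0^{(2)}\doteq\sL\doteq\lambda(\bz)^2\neq 0.
\]
Hence $L_{p,1}^\cyc(f/K)\doteq\langle\bz,\bz\rangle^\cyc$. These two elements of $\Lambda^\ac[1/p]$ are therefore both zero, or have the same zeros with the same multiplicities. By Weierstrass preparation they generate the same ideal of $\Lambda^\ac[1/p]$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:rigid}}

Evaluation at a generator of $\Gamma^\ac$ identifies $\fX$ with the disc $|x-1|<1$. Put $\varphi=xu'/u$. It is enough to show that $\varphi$ is a constant $s$. For then $u$ has no zeros or poles, and $u/u(1)$ is the binomial series $x^s$. Having no zeros in the open disc, this series has integral coefficients. It is thus an endomorphism of the formal multiplicative group, so $s\in\bZ_p$ and $x^s\in\Gamma^\ac$.

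(a) The set $\fX_3$ lies in a closed subdisc, where a nonzero meromorphic function has finitely many zeros and poles. The relation $u(\chi_*\chi)=Bu(\chi)$ holds for almost all $\chi\in\fX_3$, so it holds identically. Hence $\varphi$ is invariant under translation by $\chi_*$. It is then constant on $\fX_3$, and so constant.

(b) The constant $C$ in the relation $u\equiv1$ lies in $\overline{F}$. After enlarging $F$ and translating, we may therefore assume that $u(\zeta)$ is a radical for infinitely many $\zeta\in\mu_{p^\infty}$. The group $G={\rm Gal}(F(\mu_{p^\infty})/F(\mu_p))$ is open in $1+p\bZ_p$. So some $\sigma\in G$ acts on $\mu_{p^\infty}$ by $\zeta\mapsto\zeta^a$ for an integer $a>1$. Put $w(x)=u(x^a)/u(x)\in\cQ$.

If $u(\zeta)$ is a radical, then $w(\zeta)=\sigma(u(\zeta))/u(\zeta)$ is a root of unity. It is congruent to $1$ modulo the maximal ideal, because $G$ is a wild inertia group. So $w(\zeta)\in\mu_{p^\infty}$, and
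\[
w(\zeta^a)=\sigma(w(\zeta))=w(\zeta)^a.
\]
This holds for infinitely many $\zeta$, so $w(x^a)=w(x)^a$ identically. Taking logarithmic derivatives, we see that
\[
xw'/w=a\varphi(x^a)-\varphi(x)
\]
is invariant under $x\mapsto x^a$. Every point $\neq 1$ of $1+p\bZ_p$ has an infinite orbit under this map, so $xw'/w$ is a constant, say $(a-1)s$. Then $\varphi_0=\varphi-s$ satisfies $a^n\varphi_0(x^{a^n})=\varphi_0(x)$ for all $n\geqslant 1$. Each $\zeta\in\mu_{p^\infty}$ satisfies $\zeta^{a^n}=\zeta$ for some $n\geqslant 1$, and so is a zero or a pole of $\varphi_0$. Since $\varphi_0\in\cQ$, it follows that $\varphi_0=0$.\qed

\end{document}
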